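\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Quantization of symmetric Poisson-CGL extensions]{A short proof of the quantization theorem for symmetric Poisson-CGL extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Mi proved that every symmetric integral Poisson-CGL extension over a field $\kk$ of characteristic $0$ is the semiclassical limit of a symmetric quantum-CGL extension over $\kk[q^{\pm1}]$. We give a short elementary proof. The commutation relations are constructed one at a time. Each is obtained by showing that a single skew derivation is inner, which is done by cancelling leading terms. The construction uses neither prime elements nor unique factorization. The resulting quantization is preferred in the sense of Mi, and it is unique as such up to rescaling of the generators.
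\end{abstract}
\maketitle

\section{Introduction}

\subsection{Introduction}

Throughout, $\kk$ is a field of characteristic $0$, $L=\kk[q^{\pm1}]$, and $t=q-1$. Suppose that an $L$-algebra $\cA$ is free over $L$ and commutative modulo $t$. Then $t^{-1}(ab-ba)$ induces a Poisson bracket on $\cA/t\cA$, and $\cA$ is called an $L$-quantization of this Poisson algebra.

CGL extensions \cite{LLR} are iterated Ore extensions with a compatible torus action, such as quantum matrices and quantum Schubert cells. Their Poisson counterparts were studied by K. Goodearl and M. Yakimov \cite{GY2}. Y. Mi \cite{Mi} showed that the symmetric integral Poisson-CGL extensions can all be quantized over $L$. His proof, the only earlier one known to us, runs the theory of homogeneous prime elements \cite{GY1,GY2} on the Poisson and quantum sides in parallel. It expands certain distinguished elements in a Poisson torus and transports the expansions to a quantum torus. It then uses primality to show that the resulting derivations have no poles. The proof given here works directly with the relations between the generators, and the construction relies on no outside result.

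The closest earlier work in method is that of M. Matviichuk, B. Pym and T. Schedler \cite{MPS}, who deform generic $q$-symmetric algebras to other quadratic algebras, and of J.-H. Lu and M. Matviichuk \cite{LM}, who classify symmetric Poisson-CGL extensions as deformations of log-canonical brackets. The idea of excluding obstructions by their multidegrees is theirs, and so in substance is the combinatorics of $\S$\ref{sec-P}. Our edges are the smoothable weights of \cite{LM}, Lemma \ref{sums} is contained in \cite[Theorem C]{LM}, and Lemmas \ref{paths} and \ref{four} adapt the analysis of smoothing diagrams in these papers. The computation in Lemma \ref{lead} is a standard one for quantum affine spaces; compare \cite{J} and \cite[$\S$2]{MPS}. We reprove all of these facts. What we add is the argument of $\S$\ref{sec-Q}. It reduces the obstruction problem to one skew derivation, so that no Hochschild cohomology is needed, and it keeps control of both the semiclassical limit and the denominators.

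\subsection{Main results}

Fix a split $\kk$-torus $\TT$, characters $\lambda_1,\dots,\lambda_n$, and co-characters $h_1,\dots,h_n,h'_1,\dots,h'_n$ such that
\[
\lambda_i(h_j)=-\lambda_j(h'_i)\ \ (i<j),\qquad \eta_j:=\lambda_j(h_j)\neq0,\qquad \eta'_j:=\lambda_j(h'_j)\neq0 .
\]
Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and let $\Lambda$ be the skew-symmetric integral form on $\ZZ^n$ with
\[
\Lambda(e_j,e_i)=\lambda_i(h_j),\qquad \Lambda(e_i,e_j)=\lambda_j(h'_i)\qquad(i<j).
\]
In terms of these data, the definitions of \cite{Mi} read as follows.

\begin{definition}
A \emph{symmetric integral Poisson-CGL extension} is a Poisson algebra $A=\kk[x_1,\dots,x_n]$ such that

1) $\TT$ acts by Poisson automorphisms, and $x_j$ has weight $\lambda_j$;

2) for $i<j$ one has $\{x_j,x_i\}=\Lambda(e_j,e_i)x_ix_j+g_{ij}$ with $g_{ij}\in\kk[x_{i+1},\dots,x_{j-1}]$.

\noindent We write $\delta_j$ for the derivation of $\kk[x_1,\dots,x_{j-1}]$ with $\delta_j(x_i)=g_{ij}$. \hfill$\diamond$
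\end{definition}

\begin{definition}
A \emph{symmetric quantum-CGL extension} is an iterated Ore extension $\cA=L[X_1;\sigma_1,\Delta_1]\cdots[X_n;\sigma_n,\Delta_n]$, with all $\sigma_j,\Delta_j$ linear over $L$, such that

1) $\TT$ acts by $L$-algebra automorphisms, and $X_j$ has weight $\lambda_j$;

2) for $i<j$ one has $\sigma_j(X_i)=q^{\Lambda(e_j,e_i)}X_i$, and $\Delta_j(X_i)$ belongs to the subalgebra generated by $X_{i+1},\dots,X_{j-1}$;

3) each $\Delta_j$ is locally nilpotent, and $\cA/t\cA$ is commutative.

\noindent It \emph{quantizes} $A$ if $X_j\mapsto x_j$ defines a Poisson isomorphism $\cA/t\cA\to A$. \hfill$\diamond$
\end{definition}

\begin{theorem}[{\cite[Theorems 1.4 and 4.13]{Mi}}]\label{main}
Every symmetric integral Poisson-CGL extension is quantized by a symmetric quantum-CGL extension. The quantization can be chosen to be preferred.
\end{theorem}

The word ``preferred'' (Definition \ref{pref}) refers to the prime elements of \cite{GY1,GY2}. These enter only in that definition and in Theorems \ref{preferred} and \ref{unique}. The latter says that a preferred quantization is unique up to rescaling.

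\subsection{Quantization procedure}

We look for $G_{ij}=\Delta_j(X_i)$ by increasing $j$ and, for fixed $j$, by decreasing $i$. At the step $(i,j)$, both $X_j$ and $X_i$ already act by skew derivations on the algebra generated by $X_{i+1},\dots,X_{j-1}$. The only condition on $G_{ij}$ is that it should implement their $q$-commutator as an inner derivation. By the Jacobi identity, $tg_{ij}$ does so to lowest order in $t$. We then remove the error one leading term at a time. This introduces denominators that do not vanish at $q=1$, and we clear them by rescaling $X_j$.

\subsection{Notation}

Let $\KK=\kk(q)$, and let $\cO\subset\KK$ be the ring of functions regular at $q=1$. For an integer $N\ne0$, the quotient $(q^N-1)/t$ is a unit of $\cO$ with value $N$ at $q=1$.

For $a,b\in\ZZ^n$, write $a<b$ if the first nonzero entry of $a-b$ is negative. This order is compatible with addition, and it well-orders the vectors whose entries are all at least $-1$. Put $\lambda(a)=\sum_l a_l\lambda_l$ and $X^a=X_1^{a_1}\cdots X_n^{a_n}$, and define $x^a$ likewise. The degree of a nonzero linear combination of such monomials is the largest exponent that occurs.

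For an algebra automorphism $\tau$, a $\tau$-derivation is a linear map $F$ with $F(ab)=\tau(a)F(b)+F(a)b$. An example is $\ad_\tau G:a\mapsto Ga-\tau(a)G$.

\section{Poisson-CGL extensions}\label{sec-P}

\subsection{Arcs and edges}

Suppose that $w\in\ZZ^n$ is supported in $[i,j]$ and $\lambda(w)=0$. For $m\ge j$ we have $\Lambda(e_m,w)=\sum_{l<m}w_l\lambda_l(h_m)=-w_m\eta_m$, and similarly for $m\le i$ with $h'_m$ in place of $h_m$. Thus
\begin{equation}\label{ends}
\Lambda(e_i,w)=-w_i\eta'_i,\qquad \Lambda(e_j,w)=-w_j\eta_j,\qquad \Lambda(e_m,w)=0\ \ (m\notin[i,j]).
\end{equation}

\begin{definition}
For $i<j$, an \emph{arc from $i$ to $j$} is a vector $w$ such that $\lambda(w)=0$ and $w+e_i+e_j$ is an element of $\NN^n$ supported in $[i+1,j-1]$. It is an \emph{edge} if also $\Lambda(e_l,w)=0$ for $i<l<j$. \hfill$\diamond$
\end{definition}

If $w$ is an edge from $i$ to $j$, then (\ref{ends}) and $\Lambda(w,w)=0$ give
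\begin{equation}\label{edge}
\eta'_i=-\eta_j,\qquad \Lambda(a,w)=\eta_j(a_j-a_i)\quad(a\in\ZZ^n).
\end{equation}

\begin{lemma}\label{paths}
Two edges that start at the same index, or finish at the same index, are equal.
\end{lemma}

\begin{proof}
Let $v$ go from $i$ to $j$ and $w$ from $k$ to $l$, where $i=k$ or $j=l$. By (\ref{edge}), $\eta_j=\eta_l$, and
\[
0=\Lambda(w,v)+\Lambda(v,w)=\eta_j(w_j-w_i+v_l-v_k).
\]
If $j=l$, this says $w_i+v_k=-2$, so $w_i=-1$ and $i=k$. If $i=k$, it says $w_j+v_l=-2$, so $j=l$. In both cases $\Lambda(\,\cdot\,,v-w)=0$ by (\ref{edge}). By (\ref{ends}), $v-w$ then has no last nonzero entry, so $v=w$.
\end{proof}

\begin{lemma}\label{four}
Let $w$ be a sum of two or more edges, not necessarily distinct, and suppose that all entries of $w$ are at least $-1$. Then $\Lambda(e_m,w)\neq0$ for at least four indices $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{paths}, the edges occurring in the sum form vertex-disjoint increasing paths in $[1,n]$. Suppose that there is only one path. Each summand joins two consecutive vertices of it, and so has entry $0$ at its other vertices. Some vertex is an end of two summands, and there $w$ has entry at most $-2$, a contradiction. Hence there are at least two paths. The first or last vertex $m$ of a path is an end of exactly one of the edges, say $v$. By (\ref{edge}), $\Lambda(e_m,w)$ is a positive multiple of $\Lambda(e_m,v)\ne0$.
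\end{proof}

\subsection{The Jacobi identity}

Fix a symmetric integral Poisson-CGL extension $A$ for the rest of the paper. Let
\[
W=\{a-e_i-e_j:\ i<j,\ x^a\text{ occurs in }g_{ij}\},
\]
and let $M$ be the set of all nonempty finite sums of elements of $W$. Since $g_{ij}$ has weight $\lambda_i+\lambda_j$, the finite set $W$ consists of arcs. A sum of arcs has negative entries at the smallest starting index and at the largest finishing index of its summands, and it is supported between the two. Hence every $w\in M$ satisfies $w<0$ and $\lambda(w)=0$, and for $i<j$,
\begin{equation}\label{arc}
w\in M,\quad w+e_i+e_j\in\NN^n\quad\Longrightarrow\quad w\text{ is an arc from $i$ to $j$}.
\end{equation}

Let $i<l<j$. The derivation $\delta_j$ preserves $\kk[x_{i+1},\dots,x_{j-1}]$. Let $\delta'_i$ be the derivation of this algebra with $\delta'_i(x_m)=-g_{im}$. Expanding the identity
\[
\{\{x_j,x_i\},x_l\}=\{x_j,\{x_i,x_l\}\}-\{x_i,\{x_j,x_l\}\}
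\]
and then setting $x_i=x_j=0$, we get
\begin{equation}\label{jacobi}
\{g_{ij},x_l\}-\Lambda(e_i+e_j,e_l)\,x_lg_{ij}=(\delta_j\delta'_i-\delta'_i\delta_j)(x_l).
\end{equation}

\begin{lemma}\label{sums}
Every element of $M$ is a sum of edges. Consequently, an element of $M$ outside $M+M$ is an edge, and an element of $M+M$ is a sum of two or more edges.
\end{lemma}

\begin{proof}
Let $w\in W$ be an arc from $i$ to $j$, and let $c\ne0$ be the coefficient of $x^{w+e_i+e_j}$ in $g_{ij}$. Note that $\{x^a,x_l\}$ equals $\Lambda(a,e_l)x^{a+e_l}$ plus terms with exponents in $a+e_l+W$. If $w\notin W+W$, the coefficient of $x^{w+e_i+e_j+e_l}$ in (\ref{jacobi}) therefore gives $c\,\Lambda(w,e_l)=0$ for $i<l<j$, so $w$ is an edge. Otherwise $w$ is the sum of two elements of $W$, both larger than $w$. By descending induction on the finite set $W$, each of its elements is a sum of edges belonging to $W$. All three assertions follow.
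\end{proof}

\section{Quantum-CGL extensions}

\subsection{Adapted extensions}

For $S\subset\ZZ^n$, let $\langle S\rangle$ denote the span of the monomials $X^a$ with $a\in S$, over $L$ or over $\cO$ according to the context. Let $g_{ij}(X)$ be obtained from $g_{ij}$ by replacing each $x^a$ with $X^a$.

\begin{definition}
An iterated Ore extension $\cA_k=L[X_1;\sigma_1,\Delta_1]\cdots[X_k;\sigma_k,\Delta_k]$, with $k\le n$ and $L$-linear $\sigma_j,\Delta_j$, is \emph{adapted} if for $i<j\le k$ one has $\sigma_j(X_i)=q^{\Lambda(e_j,e_i)}X_i$, and $G_{ij}:=\Delta_j(X_i)$ satisfies
\begin{equation}\label{adapted}
G_{ij}\in\langle e_i+e_j+M\rangle,\qquad G_{ij}\equiv t\,g_{ij}(X)\pmod{t^2}.
\end{equation}
\hfill$\diamond$
\end{definition}

By (\ref{arc}), such a $G_{ij}$ involves only $X_{i+1},\dots,X_{j-1}$ and has weight $\lambda_i+\lambda_j$. Let us sort a word of multidegree $a$ in the generators by means of the relations
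\begin{equation}\label{rel}
X_jX_i=q^{\Lambda(e_j,e_i)}X_iX_j+G_{ij}\qquad(i<j).
\end{equation}
Each transposition produces a power of $q$ and some extra words. These have multidegrees in $a+M$, hence smaller than $a$, so by induction on $a$ they lie in $\langle a+M\rangle$. It follows that
\begin{equation}\label{sort}
X^aX^b\in q^{\ZZ}X^{a+b}+\langle a+b+M\rangle,\qquad X^aX^b-q^{\Lambda(a,b)}X^bX^a\in\langle a+b+M\rangle .
\end{equation}
It also follows that, for an interval $I\subset[1,k]$, the monomials in the $X_l$ with $l\in I$ span a subalgebra. We denote its extension of scalars to $\cO$ by $\cR_I$.

Let $F$ be a $\tau$-derivation of $\cR_I$, where $\tau$ multiplies each $X_l$ by a power of $q$. The Leibniz rule and (\ref{sort}) have two consequences.

1) Let $S\subset\ZZ^n$ satisfy $S+M\subset S$. If $F(X_l)\in\langle e_l+S\rangle$ for all $l\in I$, then $F(X^a)\in\langle a+S\rangle$ for all monomials $X^a\in\cR_I$. We then say that $F$ has \emph{type} $S$.

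2) If $F\ne0$, let $\deg F$ be the maximum of $\deg F(X_l)-e_l$ over the $l\in I$ with $F(X_l)\neq0$. Then $F(X^a)$ is zero or has degree at most $a+\deg F$.

\begin{lemma}\label{isCGL}
An adapted extension $\cA_k$ is a symmetric quantum-CGL extension that quantizes $\kk[x_1,\dots,x_k]$.
\end{lemma}

\begin{proof}
The relations (\ref{rel}) are homogeneous, which gives the $\TT$-action. By (\ref{adapted}), $\cA_k/t\cA_k$ is a commutative polynomial ring, and $t^{-1}(X_jX_i-X_iX_j)$ reduces to $\{x_j,x_i\}$. Since $G_{ij}$ involves only $X_{i+1},\dots,X_{j-1}$, either $\Delta_j=0$ or $\deg\Delta_j<0$. As $\NN^n$ is well-ordered, $\Delta_j$ is locally nilpotent.
\end{proof}

\subsection{Leading terms of skew derivations}

\begin{lemma}\label{lead}
Let $z\in\ZZ^n$, and let $\tau$ be an automorphism of $\cR_I$ with $\tau(X_l)=q^{\Lambda(z,e_l)}X_l$. Let $F\ne0$ be a $\tau$-derivation of $\cR_I$ of degree $u$. Assume that $u_m\ge0$ and $\Lambda(u-z,e_m)\neq0$ for some $m\in I$. Then $u\in\NN^n$. If moreover $F(\cR_I)\subset t^3\cR_I$, there is $c\in t^2\cO$ such that $F-\ad_\tau(cX^u)$ is zero or has degree less than $u$.
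\end{lemma}

\begin{proof}
By (\ref{sort}), the associated graded algebra of $\cR_I$ for the degree has generators $Z_l$, $l\in I$, and relations $Z_sZ_l=q^{\Lambda(e_s,e_l)}Z_lZ_s$. On it $F$ induces a nonzero $\tau$-derivation $\bar F$, homogeneous of degree $u$. Inverting the $Z_l$, we may write
\[
\bar F(Z_l)=f_l\,\tau(Z_l)Z^u,\qquad Z^uZ_l=\mu_l\,\tau(Z_l)Z^u,\qquad \mu_l=q^{\Lambda(u-z,e_l)},
\]
where $f_l\in\cO$, and $f_l=0$ unless $u+e_l\in\NN^n$. Then
\[
\bar F(Z_lZ_m)=(f_m+f_l\mu_m)\,\tau(Z_lZ_m)Z^u .
\]
Since $Z_mZ_l$ is a scalar multiple of $Z_lZ_m$, we get $f_m+f_l\mu_m=f_l+f_m\mu_l$. Hence
\[
f_l=c(\mu_l-1)\quad(l\in I),\qquad\text{where } c=f_m/(\mu_m-1).
\]
This says that $\bar F=\ad_\tau(cZ^u)$. In particular $f_m\neq0$, so $u+e_m\in\NN^n$, and then $u\in\NN^n$ because $u_m\ge0$. If $F(\cR_I)\subset t^3\cR_I$, then $f_m\in t^3\cO$, and $c\in t^2\cO$ because $(\mu_m-1)/t$ is a unit.
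\end{proof}

\section{Quantization of Poisson-CGL extensions}\label{sec-Q}

\subsection{Preferred quantizations}

The inductive step of the construction is the following.

\begin{theorem}\label{step}
For $1\le j\le n$, every adapted extension $\cA_{j-1}$ has an adapted Ore extension $\cA_j=\cA_{j-1}[X_j;\sigma_j,\Delta_j]$ with $\Delta_j(\cA_{j-1})\subset(q^{\eta_j}-1)\cA_{j-1}$.
\end{theorem}

Starting from $\cA_0=L$, we obtain an adapted extension $\cA=\cA_n$. By Lemma \ref{isCGL}, this gives the first assertion of Theorem \ref{main}.

To state the second assertion, we recall the sequences of prime elements. For a symmetric quantum-CGL extension $\cA$, the algebra $\cA\otimes_L\KK$ is a CGL extension over $\KK$, with $\sigma_j$ given by the torus element $h_j(q)$. The following result is due to Goodearl and Yakimov; see \cite[Theorem 5.5 and Corollary 5.11]{GY2} for 1), and \cite[$\S$4]{GY1}, in particular Theorem 4.3 and Proposition 4.7, for 2).

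\begin{theorem}\label{GY}
{\rm 1)} The sequence $y_1,\dots,y_n$ of homogeneous Poisson prime elements of $A$ and its predecessor map $p$ are given recursively as follows. If $\delta_j=0$, then $p(j)=0$ and $y_j=x_j$. Otherwise there is exactly one $i\in[1,j-1]\setminus p([1,j-1])$ with $\delta_j(y_i)\neq0$, and
\[
p(j)=i,\qquad y_j=y_ix_j-\eta_j^{-1}\delta_j(y_i).
\]

{\rm 2)} The sequence $Y_1,\dots,Y_n$ of homogeneous prime elements of $\cA\otimes_L\KK$ and its predecessor map are given by the same rule, with $X_j,\Delta_j$ in place of $x_j,\delta_j$ and with the last formula replaced by
\[
Y_j=Y_iX_j-(q^{\eta_j}-1)^{-1}\Delta_j\sigma_j^{-1}(Y_i).
\]
\end{theorem}

In both cases, the level sets are the classes of the equivalence relation on $[1,n]$ generated by $j\sim p(j)$ for $p(j)\neq0$.

\begin{definition}[{\cite[Definition 4.9]{Mi}}]\label{pref}
A symmetric quantum-CGL extension $\cA$ that quantizes $A$ is \emph{preferred} if $A$ and $\cA\otimes_L\KK$ have the same level sets and $Y_1,\dots,Y_n\in\cA$. \hfill$\diamond$
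\end{definition}

\begin{theorem}\label{preferred}
The quantization $\cA$ obtained from Theorem \ref{step} is preferred.
\end{theorem}

This completes Theorem \ref{main}. The next statement is not needed for it. It is a counterpart of \cite[Theorem 4.12]{Mi} in which no normalization of the generators is fixed, and it shows that $\cA$ agrees with Mi's quantization up to rescaling.

\begin{theorem}\label{unique}
Let $\widetilde\cA$ be any preferred quantization of $A$, with generators $\widetilde X_j$. There are $\epsilon_j\in\cO$ with $\epsilon_j(1)=1$ such that $\widetilde X_j\mapsto\epsilon_jX_j$ defines an isomorphism $\widetilde\cA\otimes_L\cO\to\cA\otimes_L\cO$.
\end{theorem}

\subsection{Proofs of Theorems \ref{step}, \ref{preferred} and \ref{unique}}

\begin{proof}[Proof of Theorem \ref{step}]
Let $\sigma$ be the automorphism that multiplies vectors of weight $\nu$ by $q^{\nu(h_j)}$. By descending induction on $i$, we construct a $\sigma$-derivation $\Delta$ of $\cR_{[i,j-1]}$ such that $G_{lj}:=\Delta(X_l)$ satisfies (\ref{adapted}) over $\cO$ for $i\le l<j$. We begin with $\Delta=0$ on $\cR_\emptyset=\cO$. Assume that $\Delta$ has been constructed on $\cR=\cR_I$, where $I=[i+1,j-1]$. Put $z=e_i+e_j$ and $\rho=q^{\Lambda(e_j,e_i)}$.

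\smallskip
\emph{Step 1: the equation for $G_{ij}$.}
Let $\sigma'$ multiply vectors of weight $\nu$ by $q^{\nu(h'_i)}$, and put $\Delta'=\ad_{\sigma'}X_i$. By (\ref{rel}), $\Delta'(X_l)=-q^{\Lambda(e_i,e_l)}G_{il}\in\cR$ for $l\in I$. So $\Delta'$ preserves $\cR$, and the monomial basis shows that $\cR_{[i,j-1]}=\cR[X_i;\sigma',\Delta']$.

The maps $\Delta$ and $\Delta'$ raise weights by $\lambda_j$ and $\lambda_i$, so
\[
\Delta\sigma'=\rho\,\sigma'\Delta,\qquad \sigma\Delta'=\rho\,\Delta'\sigma .
\]
Put $\tau=\sigma\sigma'$, so that $\tau(X_l)=q^{\Lambda(z,e_l)}X_l$ for $l\in I$. The two identities make the mixed terms in the Leibniz rule cancel, and
\[
E=\Delta\Delta'-\rho\,\Delta'\Delta
\]
is a $\tau$-derivation of $\cR$.

A $\sigma$-derivation amounts to an algebra homomorphism $a\mapsto\left(\begin{smallmatrix}\sigma(a)&\Delta(a)\\0&a\end{smallmatrix}\right)$. Hence $\Delta$ extends to $\cR_{[i,j-1]}$ with $\Delta(X_i)=G\in\cR$ exactly when the Leibniz rule respects the defining relations $X_ia=\sigma'(a)X_i+\Delta'(a)$, that is, when
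\[
\rho X_i\Delta(a)+Ga=\tau(a)G+\Delta\sigma'(a)X_i+\Delta\Delta'(a)\qquad(a\in\cR).
\]
As $\rho X_i\Delta(a)=\Delta\sigma'(a)X_i+\rho\Delta'\Delta(a)$, this is the equation
\[
F_G:=E-\ad_\tau G=0 .
\]
Call $G$ a \emph{candidate} if it satisfies (\ref{adapted}) for the pair $(i,j)$. Candidates lie in $\cR$, and $t\,g_{ij}(X)$ is one. We need a candidate with $F_G=0$.

\smallskip
\emph{Step 2: for every candidate $G$, the $\tau$-derivation $F_G$ takes values in $t^3\cR$ and has type $z+M+M$.}
It suffices to check both claims on the generators $X_l$, $l\in I$.

Modulo $t$, the maps $\Delta/t$ and $\Delta'/t$ induce $\delta_j$ and $\delta'_i$. So $t^{-2}E(X_l)$ reduces to the right side of (\ref{jacobi}). On the other hand,
\[
t^{-2}(\ad_\tau G)(X_l)=\frac{(G/t)X_l-X_l(G/t)}{t}-\frac{q^{\Lambda(z,e_l)}-1}{t}\,X_l(G/t)
\]
reduces to the left side. Thus $F_G(X_l)\in t^3\cR$.

Since $\Delta$ and $\Delta'$ have types $e_j+M$ and $e_i+M$, the derivation $E$ has type $z+M+M$. A monomial of $G$ is of the form $X^{z+w}$, with $w\in M$ an arc from $i$ to $j$. By (\ref{sort}),
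\[
(\ad_\tau X^{z+w})(X_l)\in(q^{\Lambda(w,e_l)}-1)\,q^{\ZZ}X^{z+w+e_l}+\langle z+e_l+M+M\rangle .
\]
By Lemma \ref{sums}, either $w\in M+M$, or $w$ is an edge and the first term vanishes. So $\ad_\tau G$ also has type $z+M+M$.

\smallskip
\emph{Step 3: solving the equation.}
Suppose that $F_G\neq0$ for all candidates. The degrees of the $F_G$ have entries at least $-1$, so we may choose $G$ with $u=\deg F_G$ minimal. By Step 2, $w=u-z$ lies in $M+M$. For some $l\in I$, the vector $w+e_i+e_j+e_l=\deg F_G(X_l)$ lies in $\NN^n$ and is supported in $I$. So $w_i=w_j=-1$, and $w$ has at most one other negative entry, which equals $-1$.

By Lemmas \ref{sums} and \ref{four}, $\Lambda(e_m,w)\neq0$ for four indices $m$, and one of them must have $w_m\ge0$. By (\ref{ends}), this $m$ lies in $[i,j]$, hence in $I$, and $u_m=w_m\ge0$. Lemma \ref{lead} now gives $u\in\NN^n$ and $c\in t^2\cO$ such that $F_{G+cX^u}$ is zero or has degree less than $u$. But $u\in z+M$, so $G+cX^u$ is again a candidate. This contradiction completes the induction on $i$.

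\smallskip
\emph{Step 4: clearing denominators.}
We now have $\Delta$ on $\cA_{j-1}\otimes_L\cO$. The finitely many elements $\Delta(X_i)/(q^{\eta_j}-1)$, $i<j$, have coefficients in $\cO$. Let $\epsilon\in L$ be a common denominator of these coefficients with $\epsilon(1)=1$. Then $\sigma_j=\sigma$ and $\Delta_j=\epsilon\Delta$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preferred}]
We show by induction on $j$ that the two predecessor maps agree at $j$, that $Y_j\in\cA$, and that $Y_j$ reduces to $y_j$ modulo $t$.

If $\delta_j=0$, no arc in $W$ finishes at $j$, so no element of $M$ has its last nonzero entry at $j$. By (\ref{arc}) and (\ref{adapted}), $\Delta_j=0$. Both predecessors are then $0$, and $Y_j=X_j$.

If $\delta_j\ne0$, let $i=p(j)$. Then $\Delta_j(Y_i)/t$ reduces to $\delta_j(y_i)\neq0$, so $i$ is also the predecessor of $j$ in $\cA\otimes_L\KK$ by Theorem \ref{GY}. Since $\Delta_j$ is divisible by $q^{\eta_j}-1$, the formula for $Y_j$ gives an element of $\cA$, and it reduces to the formula for $y_j$.
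\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By induction on $j$, identify the $\cO$-subalgebra generated by $\widetilde X_1,\dots,\widetilde X_{j-1}$ with $\cR_{[1,j-1]}$. Then $\widetilde\Delta_j$ and $\Delta_j$ are $\sigma_j$-derivations of this algebra, and we must show that $\widetilde\Delta_j=\epsilon_j\Delta_j$. If $\delta_j=0$, then $j$ is least in its level set, so both vanish and we take $\epsilon_j=1$.

Let $\delta_j\neq0$, and let $F$ be any nonzero $\cO$-linear combination of the two derivations. Its degree is $u=\deg F(X_i)-e_i$ for some $i<j$, and $u-e_j$ is an arc from $i$ to $j$. Since $u\notin\NN^n$, Lemma \ref{lead} with $z=e_j$ shows that this arc is an edge. By Lemma \ref{paths}, $u$ and $i$ do not depend on $F$. A combination for which the coefficient of $X^{u+e_i}$ in $F(X_i)$ cancels must therefore be zero, so $\widetilde\Delta_j=\epsilon_j\Delta_j$ with $\epsilon_j\in\KK$. Both $\widetilde\Delta_j/t$ and $\Delta_j/t$ reduce to $\delta_j\neq0$, whence $\epsilon_j\in\cO$ and $\epsilon_j(1)=1$.
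\end{proof}

\end{document}
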